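\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorem}{Theorem (Eyink--Drivas)}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\rem}[1]{\medskip\noindent\textbf{Remark \##1:}}

\title{Backward Martingales and Stochastic Inverse Flows\\ for Burgers Equation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Eyink and Drivas showed that an entropy solution of inviscid Burgers equation with shocks has infinitely many backward Markov flows of generalized characteristics along which the velocity is a martingale. We give a short proof from the Hopf--Lax formula. One elementary proposition about its minimizers yields the forward coalescing flow, the equation of motion, and the Markov and martingale properties. The proof needs no sticky-particle theory and no description of the shock set. A single family of flows contains both constructions of Eyink and Drivas. We identify one member as a zero-viscosity limit by writing the viscous trajectories as Brownian bridges. Finally, we show that the martingale property implies Oleinik's inequality, so that it selects the entropy solution among bounded weak solutions.
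\end{abstract}

\section{Introduction}

\begin{flushright}
{\small\it Life can only be understood backwards; but it must be lived forwards.}\\
{\small --- after S. Kierkegaard (1843)}
\end{flushright}

In a smooth solution of the Burgers equation $u_t+(u^2/2)_x=0$, every fluid particle keeps its velocity. Shocks destroy this law. Particles coalesce forward in time \cite{BB}, so a particle on a shock has many possible pasts. Two other problems suggest that the law should survive as an average over those pasts. In the Kraichnan model, backward trajectories remain random as the noise vanishes, and this ``spontaneous stochasticity'' accounts for anomalous scalar dissipation \cite{BGK}. For viscous Burgers, the velocity is a martingale along noisy backward trajectories \cite{CI}.

Eyink and Drivas \cite{ED} established the inviscid counterpart. Throughout, we give the velocity at a jump the value $u(x,t)=\frac12[u(x-,t)+u(x+,t)]$. Consider laws $\PP_{x,t}$ of Lipschitz paths $\tx$ on $[0,t]$ with $\tx(t)=x$, and put $\cF_s=\sigma\{\tx(r):s\le r\le t\}$. We call this family a \emph{backward martingale flow} for $u$ if the following hold under every $\PP_{x,t}$.
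\begin{itemize}
\item[(i)] Almost surely, the right derivative satisfies $D^+\tx(s)=u(\tx(s),s)$ for all $s\in[0,t)$.
\item[(ii)] For $s\le t$, the conditional law of $\tx|_{[0,s]}$ given $\cF_s$ is $\PP_{\tx(s),s}$.
\item[(iii)] For $r\le s\le t$, $\ \EE[u(\tx(r),r)\,|\,\cF_s]=u(\tx(s),s)$.
\end{itemize}
Property (iii) contains the stochastic representation
\begin{equation}\label{rep}
u(x,t)=\EE_{x,t}\,u_0(\tx(0)).
\end{equation}

\begin{theorem}
The entropy solution with smooth bounded data has backward martingale flows that invert the forward coalescing flow, and uncountably many of them if a shock forms. One is obtained for each time $t_0$ before the first shock, by distributing particles uniformly at time $t_0$. Another arises, at regular points and generic shock points, as a zero-viscosity limit of the Constantin--Iyer trajectories, which therefore remain random at such shocks. The martingale property guarantees dissipation of convex functions of the velocity.
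\end{theorem}

The geometric proof in \cite{ED} computes the density of the time at which a particle leaves an isolated shock, and checks the martingale property case by case. An appendix outlines the extension to trees of merging shocks. A second route is due to Moutsinga \cite{M08,M12}, following Dermoune \cite{Der}; see the summary in \cite[\S2]{NME}. It constructs sticky-particle dynamics by convex hulls, establishes the flow property and the time derivative of that dynamics, and identifies its velocity with the Burgers solution. The velocity is then a conditional expectation, and so a martingale by the tower property. Other constructions of sticky flows are given in \cite{NS,Hy}.

We take the use of the tower property from Dermoune and Moutsinga. Our simplification is to remove the theory that precedes it. The Hopf--Lax formula already partitions space, at each earlier time, into nested intervals, and the velocity is the mean of the earlier velocity over the corresponding interval. These intervals are classical \cite{Hopf,Daf,ERS}, and we prove what we need about them. The mean-value identity is used twice: on short time intervals it gives (i), and on long ones it gives (iii). Formation, merger and accumulation of shocks need no separate treatment.

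Sections 2 and 3 contain the complete existence proof. Section 4 treats the zero-viscosity limit in any dimension. Section 5 proves non-uniqueness and dissipation. It also proves, within the class of weak solutions, the conjecture of \cite{ED} that the martingale property is an admissibility condition.

\section{Lagrangian Formulation of the Entropy Solution}

\subsection{The Hopf--Lax Formula}

We assume only that $|u_0|\le M$ and that $u_0$ has one-sided limits with $u_0(a-)\ge u_0(a+)$ everywhere. Let $\phi(\cdot,0)=\phi_0$ be a primitive of $u_0$. We use the following classical result \cite{Hopf,Lax}, \cite[\S\S3.3--3.4]{Ev}: the entropy solution is $u=\partial_x\phi$, where for all $0\le s<t$
\begin{equation}\label{HL}
\phi(x,t)=\min_y\Big[\phi(y,s)+\frac{(x-y)^2}{2(t-s)}\Big].
\end{equation}
Taking $s=0$ shows that $\phi(\cdot,t)$ is $M$-Lipschitz and that $\phi(x,t)-x^2/2t$ is concave in $x$. Thus at every time $|u|\le M$, and $u(\cdot,t)$ has one-sided limits and at most countably many jumps, all downward.

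\subsection{Backward Intervals}

For $s\le t$ define
\[
y_\pm=x-(t-s)\,u(x\pm,t),\qquad I_s(x,t)=[y_-,y_+].
\]
As $s$ varies these intervals sweep out a triangle with apex $(x,t)$. The triangle is a single segment unless $(x,t)$ is a shock point. The uniform law on a one-point interval means the point mass.

\begin{proposition}\label{int}
Let $0\le s<t$.
\begin{itemize}
\item[(a)] The points $y_\pm$ are the extreme minimizers in \eqref{HL}. The function $u(\cdot,s)$ is continuous at both, and $u(y_\pm,s)=u(x\pm,t)$.
\item[(b)] The intervals $I_s(x,t)$, $x\in\RR$, partition $\RR$ and are ordered as $x$ is.
\item[(c)] For $0\le r<s$, the interval $I_r(x,t)$ is the union of the $I_r(y,s)$ with $y\in I_s(x,t)$.
\item[(d)] The mean of $u(\cdot,s)$ over $I_s(x,t)$ is $u(x,t)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $h=t-s$. At a minimizer $y$, the one-sided derivative tests give $u(y-,s)\le (x-y)/h\le u(y+,s)$. There are no upward jumps, so $u(\cdot,s)$ is continuous at $y$ and
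\begin{equation}\label{char}
x=y+h\,u(y,s).
\end{equation}
If $y,y'$ are minimizers for $x<x'$, adding the two minimality inequalities gives $(x'-x)(y'-y)\ge0$, and \eqref{char} excludes $y=y'$. Any choice of minimizers $y(x)$ is therefore strictly increasing, with $|y(x)-x|\le Mh$. Hence the intervals $[y(x-),y(x+)]$ partition $\RR$ in increasing order. Their endpoints are minimizers, by continuity.

The parabola $x'\mapsto\phi(y(x),s)+(x'-y(x))^2/2h$ touches $\phi(\cdot,t)$ from above at $x$. So $u(x,t)=(x-y(x))/h$ for almost every $x$, and therefore $y(x\pm)=y_\pm$. With \eqref{char}, this proves (a) and (b).

By (a), $I_r(y_\pm,s)$ is the single point $x-(t-r)u(x\pm,t)$. These two points are the ends of $I_r(x,t)$, so (c) follows from (b).

If $y_-=y_+$, then (d) is contained in (a). Otherwise, since both are minimizers,
\[
\int_{y_-}^{y_+}u(y,s)\,\rmd y=\phi(y_+,s)-\phi(y_-,s)
=\frac{(x-y_-)^2-(x-y_+)^2}{2h}=(y_+-y_-)\,u(x,t).\qedhere
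\]
\end{proof}

\subsection{The Forward Coalescing Flow}

By (b) we may define $X_{s,t}(y)$ as the unique $x$ with $y\in I_s(x,t)$. This map is non-decreasing and moves points by at most $M(t-s)$. By (c), $X_{r,t}=X_{s,t}\circ X_{r,s}$. The next statement is known from the theory of generalized characteristics \cite{Daf}. Here it follows from (d).

\begin{proposition}\label{ode}
For all $y$ and all $t\ge s\ge0$, $\ D_t^+X_{s,t}(y)=u(X_{s,t}(y),t)$.
\end{proposition}

\begin{proof}
By the flow property it suffices to take $t=s$. Let $u^\pm=u(y\pm,s)$ and $x=X_{s,s+h}(y)$. Write $I_s(x,s+h)=[y_-,y_+]$ and $y=(1-\lambda)y_-+\lambda y_+$ with $\lambda\in[0,1]$. As $h\downarrow0$, the points $y_\pm$ tend to $y$, and they are continuity points of $u(\cdot,s)$. Hence $u(y_\pm,s)\to u^\pm$, and (a) gives $u(x,s+h)\to u(y,s)$. Moreover
\[
\frac{x-y}{h}=(1-\lambda)u^-+\lambda u^++o(1),\qquad
u(x,s+h)=\lambda u^-+(1-\lambda)u^++o(1).
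\]
The first relation is \eqref{char} at $y_\pm$. The second is (d), because a fraction $\lambda$ of the interval lies to the left of $y$. Adding them eliminates $\lambda$ and gives $(x-y)/h\to u^-+u^+-u(y,s)=u(y,s)$.
\end{proof}

\section{Geometric Construction}

Fix $\theta\in[0,\infty]$. We define the law $\PP^\theta_{x,t}$ by two rules.
\begin{itemize}
\item If $t\le\theta$, toss a fair coin and follow one side of the triangle: $\tx(s)=x-(t-s)u(x\pm,t)$.
\item If $t>\theta$, choose $\tb$ uniformly in $I_\theta(x,t)$ and put
\[
\tx(s)=X_{\theta,s}(\tb)\quad(\theta\le s\le t),\qquad
\tx(s)=\tb-(\theta-s)\,u(\tb,\theta)\quad(0\le s\le\theta).
\]
\end{itemize}

\begin{proposition}\label{main}
For every $\theta\in[0,\infty]$, the family $\PP^\theta$ is a backward martingale flow for $u$. It inverts the forward flow: almost surely, $X_{r,s}(\tx(r))=\tx(s)$ for all $r\le s\le t$.
\end{proposition}

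\begin{proof}
The point $\tb$ is almost surely a continuity point of $u(\cdot,\theta)$. This holds because the jumps are countable or, when $I_\theta(x,t)$ is a point, by Proposition \ref{int}(a). Under either rule, then, the path before time $\min(\theta,t)$ is a side of a triangle. So (a) gives, almost surely:
\begin{itemize}
\item[$(*)$] for all $s\le\theta$ with $s<t$, the function $u(\cdot,s)$ is continuous at $\tx(s)$, and $\tx|_{[0,s]}$ is the straight line with slope $u(\tx(s),s)$.
\end{itemize}
Property (i) and the inversion formula follow from $(*)$ before time $\theta$, and from Proposition \ref{ode} and the flow property afterwards.

Property (ii) is trivial for $s=t$, so let $s<t$. If $s\le\theta$, it follows from $(*)$, since both outcomes of the coin at $(\tx(s),s)$ give the same line. If $s>\theta$, the positions after time $s$ are functions of $\tx(s)$, so $\cF_s=\sigma\{\tx(s)\}$. Knowing $\tx(s)=y$ means knowing that $\tb$ lies in the cell $I_\theta(y,s)$ of the partition (c) of $I_\theta(x,t)$. Countably many cells have positive length, and the others are points. Thus $\tb$ is conditionally uniform on $I_\theta(y,s)$, which is the rule defining $\PP^\theta_{y,s}$.

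Next, \eqref{rep} holds for every $(x,t)$. Under the first rule, $u_0(\tx(0))=u(x\pm,t)$ with equal probabilities. Under the second, $u_0(\tx(0))=u(\tb,\theta)$, which has mean $u(x,t)$ by (d). Applying \eqref{rep} at the point $(\tx(s),s)$ and using (ii), we obtain
\[
u(\tx(s),s)=\EE\big[u_0(\tx(0))\,\big|\,\cF_s\big].
\]
The tower property now gives (iii).
\end{proof}

\rem{1} For $\theta=t_0$ before the first shock, $\PP^\theta$ is the geometric process of \cite[\S3 and Appendix A]{ED}, with any number of shocks. Proposition \ref{main} contains their Propositions 3.1 and 3.2. Along an isolated shock $x_*(\tau)$, write $I_\theta(x_*(\tau),\tau)=[b_-(\tau),b_+(\tau)]$. Their exit-time densities are then $|\dot b_\pm(\tau)|/|I_\theta(x,t)|$. The extra left/right labels in their state space are not needed for the Markov property (ii).

\rem{2} The flow $\PP^\infty$ is the limiting process of \cite[\S4.4]{ED}, as we show next.

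\section{Zero-Viscosity Limit}

In this section $x\in\RR^d$ and $u_0=\nabla\phi_0$, with $\phi_0$ Lipschitz.

\subsection{A Bridge Representation}

Let $G_t$ be the kernel of the heat equation $H_t=\nu\Delta H$, and put $H(\cdot,t)=G_t*e^{-\phi_0/2\nu}$. The viscous Burgers solution is the bounded field $u_\nu=-2\nu\nabla\ln H$ \cite{Hopf}. The Constantin--Iyer trajectories solve the backward It\^o equation
\[
\rmd\xi(s)=u_\nu(\xi(s),s)\,\rmd s+\sqrt{2\nu}\,\hat{\rmd}W(s),\qquad \xi(t)=x.
\]
Put $S_x(a)=\phi_0(a)+|x-a|^2/2t$. The following is the standard description of a Doob transform of Brownian motion; see \cite{Fo} and, for Burgers, \cite{GKO}. It replaces the Girsanov computation of \cite{ED}.

\begin{proposition}\label{bridge}
Let $A$ have density proportional to $e^{-S_x(a)/2\nu}$, and let $\beta$ be an independent standard Brownian bridge from $0$ to $0$ on $[0,t]$. Then $u_\nu(x,t)=\EE(x-A)/t$, and $\xi$ has the law of
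\[
s\mapsto A+\frac st\,(x-A)+\sqrt{2\nu}\,\beta(s).
\]
\end{proposition}

\begin{proof}
The formula for $u_\nu$ follows by differentiating $H$ under the integral. Fix $s$ and a bounded continuous $f$. For $r>s$ put $w(\cdot,r)=G_{r-s}*(fH(\cdot,s))/H(\cdot,r)$. This function is bounded and tends to $f$ locally uniformly as $r\downarrow s$. Since $H$ and $wH$ solve the heat equation, $w_r+u_\nu\cdot\nabla w=\nu\Delta w$. By It\^o's formula, $w(\xi(r),r)$ is a backward martingale. The transition density of $\xi$ from $(y,r)$ to $(z,s)$ is therefore $G_{r-s}(y-z)H(z,s)/H(y,r)$.

In a product of such densities the intermediate factors $H$ cancel. For $0<s_1<\dots<s_n<t$, the joint density of $\xi(0),\xi(s_1),\dots,\xi(s_n)$ is thus proportional to
\[
e^{-\phi_0(a)/2\nu}\,G_{s_1}(z_1-a)\cdots G_{t-s_n}(x-z_n).
\]
This is the density of $A$ times that of a bridge from $a$ to $x$.
\end{proof}

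\subsection{Spontaneous Stochasticity}

Let $\cA$ be the compact set of minimizers of $S_x$. It is one point when $(x,t)$ is regular, and two points when $(x,t)$ is a generic shock point.

\begin{proposition}\label{limit}
Let $x_\nu\to x$, and let $\xi_\nu$ be the trajectory ending at $(x_\nu,t)$. Every sequence $\nu\to0$ has a subsequence along which $\xi_\nu$ converges in law, in $C([0,t];\RR^d)$, to a segment from a random point $(A,0)$ to $(x,t)$. Here $A\in\cA$ almost surely, and $u_\nu(x_\nu,t)\to\EE(x-A)/t$ along the subsequence.

If $\cA$ is one point, the whole family converges to a deterministic segment. If $\cA=\{a_-,a_+\}$ and
\[
u_\nu(x_\nu,t)\to p\,\frac{x-a_-}{t}+(1-p)\,\frac{x-a_+}{t},
\]
then the whole family converges, and $A=a_-$ or $a_+$ with probabilities $p$ and $1-p$.
\end{proposition}

\begin{proof}
Let $m=\min S_x$, and let $U$ be a bounded open neighborhood of $\cA$. The functions $S_{x_\nu}$ converge locally uniformly to $S_x$ and grow quadratically, uniformly in $\nu$. So there are $\delta>0$ and a ball $B$ such that, for small $\nu$, we have $S_{x_\nu}(a)\ge m+2\delta+\delta|a|^2$ off $U$ and $S_{x_\nu}\le m+\delta$ on $B$. The variables $A_\nu$ of Proposition \ref{bridge} therefore satisfy
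\[
\EE\big[(1+|A_\nu|)\,1_{\{A_\nu\notin U\}}\big]\le \frac{e^{-\delta/2\nu}}{|B|}\int(1+|a|)\,e^{-\delta|a|^2/2\nu}\,\rmd a\longrightarrow0 .
\]
Hence they converge along subsequences, together with their means, to laws on $\cA$. The term $\sqrt{2\nu}\,\beta$ tends uniformly to zero. Finally, a law on at most two points is determined by its mean.
\end{proof}

\rem{1} The time-$s$ point $y$ of a limiting segment is a minimizer in \eqref{HL}. Indeed $\phi(y,s)\le\phi_0(A)+|y-A|^2/2s$, and the quadratic costs add along a segment. Taking marginals thus gives \cite[Proposition 4.4]{ED}, without the restriction $x_\nu=x+O(\nu)$.

\rem{2} Let $d=1$, with $u_0$ as in section 2, and let $(x,t)$ be a shock point. At continuity points $x'<x<x''$ close to $x$, we have $u(x',t)>u(x,t)>u(x'',t)$, and $u_\nu\to u$ by Proposition \ref{limit}. The intermediate value theorem then gives $x_\nu\to x$ with $u_\nu(x_\nu,t)=u(x,t)$ for small $\nu$. At a generic shock this is the case $p=\frac12$, and the limit law is $\PP^\infty_{x,t}$.

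\section{Non-uniqueness, Dissipation and Admissibility}

We return to one dimension and write $\Delta u(x,t)=u(x-,t)-u(x+,t)$.

\begin{proposition}\label{distinct}
If $u$ has a shock at some positive time, the flows $\PP^\theta$, $\theta\in[0,\infty]$, are pairwise distinct.
\end{proposition}

\begin{proof}
Let $(y,s)$ be a shock point with $s>0$, let $t>s$, and put $x=X_{s,t}(y)$. By Proposition \ref{int}(c), $(x,t)$ is also a shock point. For $\theta<s$,
\[
\PP^\theta_{x,t}\big(\tx(s)=y\big)=\frac{|I_\theta(y,s)|}{|I_\theta(x,t)|}=\frac{s-\theta}{t-\theta}\cdot\frac{\Delta u(y,s)}{\Delta u(x,t)},
\]
which is positive and strictly decreasing in $\theta$. For $\theta\ge s$ the probability is zero, by $(*)$. Since shocks persist, $s$ may be taken arbitrarily large.
\end{proof}

Dissipation is expressed in \cite[\S2.2]{ED} by one inequality for each shock, proved there by a deformation in time. One integration by parts suffices.

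\begin{proposition}\label{diss}
Let $t>0$ and $I_0(x,t)=[a_-,a_+]$. For every convex $\psi:\RR\to\RR$,
\[
\int_{a_-}^{a_+}\psi(u_0(a))\,\rmd a\ \ge\ t\int_{u(x+,t)}^{u(x-,t)}\psi(v)\,\rmd v .
\]
\end{proposition}

\begin{proof}
By mollification we may assume $\psi$ smooth. Put $w(a)=(x-a)/t$, so that the right side is $\int_{a_-}^{a_+}\psi(w)\,\rmd a$. The function $R=S_x-\min S_x$ is non-negative, vanishes at $a_\pm$, and has $R'=u_0-w$ almost everywhere. By convexity,
\[
\int_{a_-}^{a_+}[\psi(u_0)-\psi(w)]\,\rmd a\ \ge\int_{a_-}^{a_+}\psi'(w)R'\,\rmd a=\frac1t\int_{a_-}^{a_+}\psi''(w)R\,\rmd a\ \ge0.\qedhere
\]
\end{proof}

It remains to show that dissipation is forced by the martingale property itself. We use Oleinik's uniqueness theorem \cite{Ol}, \cite[\S3.4.3]{Ev}: a bounded weak solution $v$ with data $u_0$ is the entropy solution if
\begin{equation}\label{ole}
v(y,t)-v(x,t)\le\frac{y-x}{t}\qquad(x<y,\ t>0).
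\end{equation}

\begin{proposition}\label{adm}
Let $v$ be a bounded Borel function on $\RR\times[0,\infty)$. Suppose that for every $(x,t)$ some random Lipschitz path ending at $(x,t)$ satisfies (i) and (iii) for $v$. Then \eqref{ole} holds. If $v$ is also a weak solution of Burgers equation, it is the entropy solution, and so dissipates every convex entropy.
\end{proposition}

\begin{proof}
Take independent paths $\tx,\ty$ ending at $x<y$ at time $t$, with their joint backward filtration $\cF_s$. Put
\[
Z=\ty-\tx,\qquad V(s)=v(\ty(s),s)-v(\tx(s),s),\qquad N(s)=Z(s)-sV(s).
\]
We must show that the constant $N(t)$ is non-negative. By (iii), $V$ is a backward martingale. By (i), $Z(r)=Z(s)-\int_r^sV$, so $\EE[Z(r)|\cF_s]=Z(s)-(s-r)V(s)$ for $r\le s$. Hence $N$ is a backward martingale, bounded by some constant $C$.

Fix $\delta>0$. We claim that, almost surely, $N>-\delta$ on a set of times of positive measure. Otherwise $q(s)=Z(s)/s$ satisfies $q'=-N/s^2\ge\delta/s^2$ almost everywhere. Then $q(0+)=-\infty$, while $q(t)>0$. So $q(\tau)=0$ for some $\tau\in(0,t)$, and $D^+Z(\tau)\ge\delta/\tau>0$. But the two paths meet at time $\tau$, so (i) gives $D^+Z(\tau)=0$. This proves the claim.

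A sequence of independent uniform times in $(0,t)$ almost surely meets any set of positive measure. By Fubini's theorem, there is thus a deterministic sequence $s_1,s_2,\dots$ such that, almost surely, $N(s_k)>-\delta$ for some $k$. Run through $s_1,\dots,s_n$ in decreasing order, and stop when $N>-\delta$ or the list ends. Optional stopping gives
\[
N(t)\ge-\delta-C\,\PP\big(N(s_k)\le-\delta\text{ for all }k\le n\big).
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\rem{1} Propositions \ref{main} and \ref{adm} prove the conjecture of \cite[\S5]{ED} for bounded weak solutions with data as in section 2. We know of no earlier proof. The conjecture was posed for arbitrary velocity fields, but Nzissila, Moutsinga and Eyi Obiang \cite[\S2.2]{NME} observed that the Markov and martingale properties allow shocks with the wrong speed. In our setting, a step from $1$ down to $0$ moving at any speed in $(0,1)$ satisfies (i)--(iii) under the coin-tossing rule. So the hypothesis that $v$ is a weak solution cannot be dropped.

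\section{Final Discussion}

Propositions \ref{main}, \ref{limit} and \ref{distinct}--\ref{adm} give all parts of the theorem. We have not treated the separate results of \cite{ED} on passive densities and scalars, or on Prandtl numbers other than one.

The representation \eqref{rep} has the same source in each construction. Since $S_x'(a)=u_0(a)-(x-a)/t$, a random initial position with mean $x-tu(x,t)$ satisfies \eqref{rep} exactly when $S_x'$ has mean zero. This holds for the uniform law between two minimizers, for a law carried by the minimizers, and, in the viscous problem, for the weight $e^{-S_x/2\nu}$. The last two make sense in any dimension. The first relies on the ordering of the line, as does the meeting of paths in Proposition \ref{adm}. It would be interesting to know whether the martingale property also selects the viscosity solution among potential flows in higher dimensions.

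\end{document}
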